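# CYCLES OF CODIMENSION THREE AND MULTIPLE POINTS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We show that every map from a closed oriented manifold which realises a generator of the codimension three homology of $\mathrm{Sp}(k)$ has a $k$-fold point. Among manifolds with torsion-free cohomology, the dimension $k(2k+1)$ of this example is optimal if fibres are counted by their rational cohomology. For immersions into arbitrary $n$-manifolds, we show that the largest multiplicity forced by a codimension three class grows linearly with $n$.

## 1. INTRODUCTION

Thom [15] discovered that an integral homology class of a manifold need not be realised by a submanifold. Bohr, Hanke and Kotschick [5, Theorem 1] showed that this happens in codimension three in every dimension $n\ge 10$, even in manifolds with torsion-free cohomology. Their basic example is a generator of $H_7(\mathrm{Sp}(2),\mathbb Z)$. The bound 10 cannot be lowered: the last case needed for this was asserted by Thom and proved recently by Crowley, Grant and Upmeier [7]. Crowley and Grant [6] showed that the class in $\mathrm{Sp}(2)$ is realised by an immersion, so that the obstruction concerns only double points. In this paper we ask how many sheets of a representing map can be forced to meet.

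In section 2 we prove that the theorem of Bohr, Hanke and Kotschick is the case $k=2$ of a result valid for all $k$. In every dimension $n\ge k(2k+1)$ there is a manifold with torsion-free cohomology and a codimension three class such that every continuous map realising it, from any closed oriented manifold, has a $k$-fold point. The basic example is $\mathrm{Sp}(k)$. The conclusion holds even if a fibre is counted by the rank of its rational cohomology, provided that this lies in even degrees. In this form the theorem is sharp for every $k$: below dimension $k(2k+1)$ we construct representing maps whose fibres all count less than $k$.

The paper [5] also considers $\mathrm{Spin}^c$-structures on normal bundles. In section 3 we show that with this requirement the sharp dimension becomes $k(k+2)$, attained by $\mathrm{SU}(k+1)$.

These examples force multiplicities of order $\sqrt n$, whereas a generic immersion may have multiplicity up to $n/3$. In section 4 we allow torsion and show that the general position bound has the correct order. For $n\ge 30k-32$ there are classes realised by immersions for which the least multiplicity of such an immersion is exactly $k$. We do not determine the optimal constant here. Nor do we determine the optimal dimension in section 2 when the points of a fibre are counted literally.

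The closest earlier result on higher multiplicities is due to Grant and Szűcs [9]. They showed that no finite set of multisingularities of stable smooth maps suffices to realise all mod 2 classes of a given codimension greater than one. Their proof compares ranks of cohomology groups, and they give neither explicit examples nor dimension bounds for this statement. Karasev [12] and Blagojević and Karasev [4] obtained multiple points of continuous maps from characteristic classes of given manifolds and maps. In our problem only the homology class is given, and the source is arbitrary.

## 2. REALISATION OF CYCLES BY MAPS OF BOUNDED MULTIPLICITY

The manifolds $M$ and $W$ are always smooth, closed and oriented, of dimensions $n$ and $n-3$, and $M$ is connected. A continuous map $f\colon W\to M$ *realises* $x\in H_{n-3}(M,\mathbb Z)$ if $f_*[W]=x$. Equivalently, the Gysin homomorphism $f_!$ sends $1$ to the Poincaré dual of $x$. A *$k$-fold point* of $f$ is a point with at least $k$ preimages.

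For a compact space $F$, let $m(F)$ be the total dimension of the Čech cohomology $H^*(F,\mathbb Q)$ if this is concentrated in even degrees, and let $m(F)=\infty$ otherwise. Thus $m(F)$ is the supremum of those $j$ for which the $j$-th graded exterior power of $H^*(F,\mathbb Q)$ is non-zero. We call
$$m(f)=\sup_{y\in M} m(f^{-1}(y))$$
the *rational multiplicity* of $f$. For a finite set, $m(F)$ is its cardinality. Hence a map with $m(f)\ge k$ has a $k$-fold point.

**Theorem 1.** *Let $k\ge2$. For every $n\ge k(2k+1)$ there are an $n$-manifold $M$ with torsion-free cohomology and a class $x\in H_{n-3}(M,\mathbb Z)$ such that every continuous map $f$ realising $x$ has $m(f)\ge k$. In particular, every such map has a $k$-fold point.*

*One can take for $M$ the product of $\mathrm{Sp}(k)$ with a torus, and for $x$ the dual of any class whose restriction to $\mathrm{Sp}(k)$ is not divisible by $3$.*

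**Theorem 2.** *Let $k\ge 2$, $n<k(2k+1)$ and $x\in H_{n-3}(M,\mathbb Z)$. Assume that $M$ has torsion-free cohomology, or that $x$ is realised by an immersion. Then $x$ is realised by a smooth map $f$ with $m(f)<k$.*

Theorem 2, applied with a larger value of $k$, shows that the classes in Theorem 1 are indeed realised by maps.

The proof of Theorem 1 rests on three lemmas. The second and third are formulated so as to serve in section 3 as well. By the normal bundle of a map $f$ we mean the stable bundle $f^*TM-TW$.

**Lemma 1.** *If $m(f)<k$, then $f_!(a_1)\cup\dots\cup f_!(a_k)=0$ for all classes $a_1,\dots,a_k\in H^*(W,\mathbb Q)$ of even degree.*

*Proof.* Consider the compact set
$$Z=\{(z_1,\dots,z_k)\in W^k\mid f(z_1)=\dots=f(z_k)\}$$
with its projection to $M$. The symmetric group acts on $Z$ over $M$, and hence on the rational Leray spectral sequence of the projection. By proper base change, the stalks of the coefficient sheaves are $H^*(F,\mathbb Q)^{\otimes k}$, where $F$ runs over the fibres of $f$. Since $m(F)<k$, the idempotent $\frac1{k!}\sum_\sigma \mathrm{sgn}(\sigma)\sigma$ annihilates these stalks. It therefore annihilates the spectral sequence and, being idempotent, also $H^*(Z,\mathbb Q)$.

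It follows that
$$\alpha=\sum_\sigma \mathrm{sgn}(\sigma)\,a_{\sigma(1)}\times\dots\times a_{\sigma(k)}\in H^*(W^k,\mathbb Q)$$
vanishes on $Z$. By the continuity of Čech cohomology it vanishes on an open neighbourhood of $Z$.

Let $\Delta\colon M\to M^k$ be the diagonal and $\delta=\Delta_!(1)$. The class $(f^k)^*\delta$ vanishes on $W^k\setminus Z$, so $\alpha\cup(f^k)^*\delta=0$. The projection formula gives
$$0=(f^k)_!(\alpha)\cup\delta=\pm\Delta_!\Delta^*(f^k)_!(\alpha).$$
The map $\Delta_!$ is injective because $\Delta$ has a left inverse. As the $a_i$ have even degree and the $f_!(a_i)$ have odd degree, we obtain
$$0=\Delta^*(f^k)_!(\alpha)=\pm\sum_\sigma\mathrm{sgn}(\sigma)\,f_!(a_{\sigma(1)})\cdots f_!(a_{\sigma(k)})=\pm k!\,f_!(a_1)\cdots f_!(a_k).\qquad\square$$

**Lemma 2.** *For every $f\colon W\to M$ there are $\xi\in K^{-1}(M)$ and $a\in H^{\mathrm{even}}(W,\mathbb Q)$ such that $\mathrm{ch}(\xi)=f_!(a)$ and the degree zero component of $a$ is a power of $2$. If the normal bundle of $f$ is $\mathrm{Spin}^c$, this component can be taken to be $1$.*

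*Proof.* For large $l$, choose an embedding $W\hookrightarrow M\times\mathbb R^{2l-3}$ whose first component is homotopic to $f$. Its normal bundle $\nu$ is oriented of rank $2l$. Let $U$ be its Thom class in cohomology.

The signature symbol [3, §6] is an element of $\widetilde K(\mathrm{Th}(\nu))$ whose Chern character is $\pm2^lU$ plus terms of higher degree. If $\nu$ is $\mathrm{Spin}^c$, we use instead the K-theory Thom class [2], for which the leading term is $\pm U$. Pull this element back by the collapse map $\Sigma^{2l-3}M_+\to \mathrm{Th}(\nu)$, apply Bott periodicity, and adjust the sign. $\square$

**Lemma 3.** *Let $(G,p,J)$ be one of the triples*
$$(\mathrm{Sp}(k),\,3,\,\{2,4,\dots,2k\}),\qquad (\mathrm{SU}(k+1),\,2,\,\{2,3,\dots,k+1\}).$$
*Let $\xi\in K^{-1}(G)$, and write $\xi_j$ for the component of $\mathrm{ch}(\xi)$ in degree $2j-1$. If $\xi_2$ is a generator of $H^3(G,\mathbb Z)$ multiplied by an integer prime to $p$, then $\prod_{j\in J}\xi_j\neq0$.*

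*Proof.* Let $V$ be the defining complex representation of $G$, and let $N$ be its dimension. We regard representations as vector bundles over $BG$. Let $y_j\in H^{2j-1}(G,\mathbb Q)$ be the cohomology suspension of $\mathrm{ch}_j(V)\in H^{2j}(BG,\mathbb Q)$. Then $H^*(G,\mathbb Q)$ is the exterior algebra on the $y_j$ with $j\in J$. Since $\mathrm{ch}_2(V)=-c_2(V)$, the class $y_2$ generates $H^3(G,\mathbb Z)$.

A representation $E$, viewed as a map from $G$ to the unitary group, defines an element $\beta(E)\in K^{-1}(G)$. Up to sign, $\mathrm{ch}\,\beta(E)$ is the suspension of $\mathrm{ch}(E)$. By Hodgkin's theorem [11], $K^*(G)$ is the exterior algebra over $\mathbb Z$ on $\beta(\Lambda^1V),\dots,\beta(\Lambda^kV)$.

If $t_1,\dots,t_N$ are the Chern roots of $V$, then
$$\sum_i \mathrm{ch}(\Lambda^iV)\,T^i=\prod_s(1+Te^{t_s})=(1+T)^N\exp\Big(\sum_{r\ge1}\frac{(-1)^{r-1}T^r}{r}\sum_{j\ge1}r^j\,\mathrm{ch}_j(V)\Big).$$
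Modulo products of classes of positive degree, which the suspension annihilates, the component in degree $2j>0$ is
$$(1+T)^N\sum_{r\ge1}(-1)^{r-1}r^{j-1}T^r\cdot \mathrm{ch}_j(V).$$
Consequently there are integers $n_1,\dots,n_k$, depending on $\xi$ but not on $j$, such that
$$\xi_j\equiv\pm\Big(\sum_{r=1}^k n_r\,r^{j-1}\Big)y_j$$
modulo decomposable elements of $H^*(G,\mathbb Q)$.

In both cases $r^{j-1}\equiv r \pmod p$ for all $r$ and all $j\in J$. The coefficient of $y_2$ is prime to $p$, so the coefficient of $y_j$ is non-zero for every $j\in J$. Hence the product of the $\xi_j$ is a non-zero multiple of the product of the $y_j$. $\square$

*Proof of Theorem 1.* The group $\mathrm{Sp}(k)$ has dimension $k(2k+1)$ and torsion-free cohomology. Let $M$ and $x$ be as in the second part of the statement, let $f$ realise $x$, and take $\xi$ and $a$ from Lemma 2.

The degree three component of $\mathrm{ch}(\xi)$ is a power of $2$ times the dual of $x$. Thus Lemma 3 applies to the restriction of $\xi$ to $\mathrm{Sp}(k)$. If $a_{(i)}$ is the component of $a$ in degree $i$, it shows that
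$$f_!(a_{(0)})\cup f_!(a_{(4)})\cup\dots\cup f_!(a_{(4k-4)})\ne0 .$$
By Lemma 1, $m(f)\ge k$. $\square$

For the converse we use the standard resolution of a degeneracy locus. The loci come from the filtration of the orthogonal group by the dimension of an eigenspace, familiar from Miller's stable splitting [13].

*Proof of Theorem 2.* Let $\varphi\in H^3(M,\mathbb Z)$ be dual to $x$. We first show that $\varphi$ is the pullback of a generator of $H^3(\mathrm{Spin},\mathbb Z)$ under a map $M\to \mathrm{Spin}$.

If the cohomology of $M$ is torsion-free, the Atiyah–Hirzebruch spectral sequence for connective K-theory collapses. Therefore $\varphi$ lifts to $ku^3(M)=[M,\mathrm{SU}]$. We compose the resulting map with $\mathrm{SU}\to\mathrm{Spin}$, which induces an isomorphism on $H^3$.

Suppose instead that $x$ is realised by an immersion with normal bundle $\nu$. A metric and the orientation make $\mathbb R\oplus\nu$ a bundle of quaternion algebras. Embed it isometrically in a trivial bundle. Stereographic projection identifies each $\nu_z\cup\{\infty\}$ with the unit quaternions in $\mathbb R\oplus\nu_z$, with $\infty$ corresponding to $1$. Left multiplication, extended by the identity on the orthogonal complement, defines a map $\mathrm{Th}(\nu)\to\mathrm{SO}$. On each fibre sphere this represents the same generator of $\pi_3(\mathrm{SO})$. Its lift to $\mathrm{Spin}$ thus pulls back a generator of $H^3$ to the Thom class.

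Now $\varphi$ is the pullback of the Thom class under a stable map $M_+\to\mathrm{Th}(\nu)$, see [16]. Since $\mathrm{Spin}\to K(\mathbb Z,3)$ is a map of infinite loop spaces, the claim follows in this case too.

By compactness, the map from $M$ lands in $\mathrm{Spin}(N)$ for some odd $N\ge 2k+1$. Put
$$X_r=\{(g,V)\in \mathrm{SO}(N)\times \mathrm{Gr}_r(\mathbb R^N)\mid g|_V=\mathrm{id}\},$$
and let $\pi_r\colon X_r\to\mathrm{SO}(N)$ be the projection. The space $X_r$ is a bundle over the Grassmannian of unoriented $r$-planes, with fibre $\mathrm{SO}(V^\perp)$. It is a closed manifold of dimension $\dim\mathrm{SO}(N)-r(r-1)/2$. The tangent bundle of $X_3$ is $\mathrm{Hom}(V,V^\perp)\oplus\Lambda^2V^\perp$, whose first Stiefel–Whitney class is $Nw_1(V)+(N-4)w_1(V)=0$. We orient $X_3$ and set
$$c=(\pi_3)_!(1)\in H^3(\mathrm{SO}(N),\mathbb Z).$$

The inclusion of $\mathrm{SO}(3)$ is homotopic to $h\mapsto h\oplus(-I_{N-3})$. This map meets the image of $\pi_3$ only for $h=I_3$, and there the preimage in $X_3$ is a single point. After translation to the identity, the image of $d\pi_3$ at this point consists of the skew matrices whose upper left $3\times3$ block is zero. The intersection is therefore transverse. Hence $c$ takes the value $\pm1$ on $\mathrm{SO}(3)$ and $\pm2$ on $\mathrm{Spin}(3)$. Since $\mathrm{Spin}(3)$ represents twice a generator of $H_3(\mathrm{Spin}(N),\mathbb Z)$, the pullback of $c$ to $\mathrm{Spin}(N)$ is a generator.

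For a suitable orientation of $X_3$ we thus have a map $\Phi\colon M\to\mathrm{SO}(N)$ with $\Phi^*c=\varphi$. Make $\Phi$ smooth and transverse to $\pi_3$ and $\pi_{2k+1}$. Then
$$f\colon W=M\times_{\mathrm{SO}(N)}X_3\longrightarrow M$$
realises $x$. As $n<k(2k+1)$, the image of $\Phi$ misses that of $\pi_{2k+1}$. The fixed space of an element of $\mathrm{SO}(N)$ has odd dimension, so every non-empty fibre of $f$ is a Grassmannian $\mathrm{Gr}_3(\mathbb R^{2j+1})$ with $1\le j<k$. Its rational cohomology is $\mathbb Q[p_1]/(p_1^j)$, and hence $m(f)<k$. $\square$

*Remark* 1. Together, the two theorems show that the least rational multiplicity of a map realising a generator of the codimension three homology of $\mathrm{Sp}(k)$ is exactly $k$.

*Remark* 2. The proof of Theorem 1 applies whenever some map $\mathrm{Sp}(k)\to M$ pulls back the dual of $x$ to a class not divisible by $3$. For instance, every map realising a generator of the codimension three homology of $\mathrm{SU}(r)$ has an $\lfloor r/2\rfloor$-fold point.

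## 3. MAPS WITH SPIN$^c$-STRUCTURES ON THEIR NORMAL BUNDLES

A $\mathrm{Spin}^c$-structure removes the power of $2$ from Lemma 2. This makes the prime $2$ available, and the critical dimension drops.

**Theorem 3.** *Let $k\ge2$.*

(a) *For every $n\ge k(k+2)$ there are an $n$-manifold $M$ with torsion-free cohomology and a class $x\in H_{n-3}(M,\mathbb Z)$ such that every continuous map $f$ with $\mathrm{Spin}^c$ normal bundle realising $x$ has $m(f)\ge k$.*

(b) *Let $n<k(k+2)$ and $x\in H_{n-3}(M,\mathbb Z)$. Assume that $M$ has torsion-free cohomology, or that $x$ is realised by some map with $\mathrm{Spin}^c$ normal bundle. Then $x$ is realised by a smooth map $f$ with $\mathrm{Spin}^c$ normal bundle and $m(f)<k$.*

*Proof.* (a) Let $M$ be the product of $\mathrm{SU}(k+1)$, which has dimension $k(k+2)$, with a torus. Let $x$ be dual to the pullback of a generator of $H^3(\mathrm{SU}(k+1),\mathbb Z)$. The $\mathrm{Spin}^c$ case of Lemma 2 and the unitary case of Lemma 3 give
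$$f_!(a_{(0)})\cup f_!(a_{(2)})\cup\dots\cup f_!(a_{(2k-2)})\ne0,$$
and Lemma 1 applies.

(b) The dual $\varphi$ of $x$ lifts to $ku^3(M)=[M,\mathrm{SU}]$. We saw this above in the torsion-free case. In the other case it follows from the Atiyah–Bott–Shapiro orientation $\mathrm{MSpin}^c\to ku$. Thus $\varphi$ is pulled back from a generator of $H^3(\mathrm{SU}(N),\mathbb Z)$ for some $N>k$.

Put
$$Y_r=\{(g,V)\in\mathrm U(N)\times\mathrm{Gr}_r(\mathbb C^{N-1})\mid g|_V=\mathrm{id}\},$$
with projection $\pi_r$ to $\mathrm U(N)$. This is a closed manifold of dimension
$$2r(N-1-r)+(N-r)^2=N^2-r(r+2).$$
The tangent bundle of $Y_1$ is pulled back from $\mathbb CP^{N-2}$, so it is orientable and $\mathrm{Spin}^c$.

The map $\mathrm{SU}(2)\to\mathrm U(N)$, $h\mapsto(-I_{N-2})\oplus h$, meets the image of $\pi_1$ only for $h=I_2$, with $V=\mathbb Ce_{N-1}$. After translation, the image of $d\pi_1$ at this point consists of the skew-Hermitian matrices whose entries in positions $(N-1,N-1)$ and $(N,N-1)$ vanish. This is a complement to $\mathfrak{su}(2)$. Hence $(\pi_1)_!(1)$ restricts to a generator of $H^3(\mathrm{SU}(N),\mathbb Z)$.

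For a suitable orientation of $Y_1$ we can therefore choose a smooth map $\Phi\colon M\to\mathrm U(N)$ which pulls this class back to $\varphi$ and is transverse to $\pi_1$ and $\pi_k$. The pullback $f$ of $\pi_1$ realises $x$ and has $\mathrm{Spin}^c$ normal bundle. As $n<k(k+2)$, the image of $\Phi$ misses that of $\pi_k$. The non-empty fibres of $f$ are thus projective spaces $\mathbb CP^{j-1}$ with $j<k$, and $m(f)<k$. $\square$

*Remark* 3. For $k=2$, part (a) gives classes not realised by submanifolds with $\mathrm{Spin}^c$ normal bundle. The obstruction $\varphi\cup\varphi$ used in [5, Theorem 4] vanishes for them, since it is $2$-torsion.

## 4. IMMERSIONS WITH POINTS OF HIGH MULTIPLICITY

We now count the points of a fibre in the ordinary way. For a class $x\in H_{n-3}(M,\mathbb Z)$ realised by an immersion, let $\mu(x)$ be the least $q$ such that some immersion realising $x$ has no $(q+1)$-fold point. Let $\mu(n)$ be the maximum of $\mu(x)$ over all such classes in all $n$-manifolds. General position gives $\mu(n)\le n/3$.

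**Theorem 4.** *For every $k\ge2$ and every $n\ge30k-32$ there are an $n$-manifold $M$ and a class $x\in H_{n-3}(M,\mathbb Z)$ with $\mu(x)=k$. Consequently, for all $n\ge3$,*
$$\frac n{30}<\mu(n)\le\frac n3 .$$

*In these examples, every immersion realising a class congruent to $x$ mod $2$ has a $k$-fold point.*

An immersion without $(q+1)$-fold points gives a monic equation of degree $q$ for the Euler class of its normal bundle. If the mod $2$ cohomology of $M$ is a polynomial ring on degree one generators in a range of degrees, the Steenrod squares restrict the solutions of this equation severely. The next two lemmas show that a range linear in $q$ is enough.

Let $R$ be a polynomial ring over $\mathbb Z_2$ on finitely many generators of degree one, with its usual Steenrod squares. Let $K$ be its field of fractions and $\overline K$ an algebraic closure. Adjoin two more generators $a,b$ of degree one, and put
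$$w=a^2+ab+b^2,\qquad e=ab(a+b).$$
Then $R[w,e]=R\otimes H^*(\mathrm{BSO}(3),\mathbb Z_2)$, with $w=w_2$ and $e=w_3$, and
$$Sq(e)=e(1+w+e),\qquad Sq(w)=w+e+w^2. \tag{1}$$

Fix $q\ge1$ and a polynomial
$$\chi=e^q+h_1e^{q-1}+\dots+h_q,$$
where $h_i\in R$ is homogeneous of degree $3i$. Put $\rho=Sq^{2q}\chi$. By (1), $\rho$ has degree $q$ as a polynomial in $w$, with leading term $e^qw^q$. Let $\Gamma$ be the finite set of non-zero elements among the $Sq^i\chi$ and $Sq^i\rho$, $i\ge0$. Writing $|\gamma|$ for the cohomological degree, we have
$$|\gamma|\le10q\quad\text{and}\quad\deg_w\gamma\le3q\qquad\text{for all }\gamma\in\Gamma. \tag{2}$$
Only the second inequality for $\gamma=Sq^i\rho$ needs comment. A monomial $e^sw^t$ occurring in $\rho$ has $3s+2t\le5q$ and $t\le q$. By (1), its total square has $w$-degree at most $s+2t\le3q$.

The following lemma is in the spirit of the work of Adams and Wilkerson [1] on algebraic extensions of unstable algebras.

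**Lemma 4.** *Suppose that the elements of $\Gamma$ have a common zero $(w,e)=(\omega,\varepsilon)\in\overline K^2$ with $\varepsilon\ne0$. Then $\varepsilon$ is a product of three linear forms in $R$.*

*Proof.* Write the roots of $T^3+\omega T+\varepsilon$ as $\alpha,\beta,\alpha+\beta$. Let $S=R[a,b]$, and let $\mathrm{ev}\colon S\to\overline K$ be the $R$-algebra homomorphism with $a\mapsto\alpha$ and $b\mapsto\beta$. It sends $w$ to $\omega$ and $e$ to $\varepsilon$. Let $P$ be its kernel.

Define a ring homomorphism $\theta\colon S\to\overline K[s,t]$ by $\theta(v)=s\,\mathrm{ev}(v)+t\,\mathrm{ev}(v)^2$ for linear forms $v$. For $p$ homogeneous of degree $d$, the Cartan formula gives
$$\theta(p)=\sum_i s^{d-i}t^i\,\mathrm{ev}(Sq^ip). \tag{3}$$
The kernel $Q$ of $\theta$ is a homogeneous prime ideal. Setting $s=1$ and $t=0$ shows that $Q\subset P$. In particular $Q\cap R=0$ and $e\notin Q$.

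By (3) and the hypothesis, $\chi$ and $\rho$ lie in $Q$. In the domain $S/Q$, the equation $\chi=0$ shows that $e$ is algebraic over $K$. The equation $\rho=0$ then shows that $w$ is algebraic, and hence so are $a$ and $b$. Thus both $S/Q$ and its quotient $S/P$ have the same Krull dimension as $R$. It follows that $P=Q$.

Using (3) again, we see that the homogeneous prime ideal $P$ is invariant under all Steenrod squares. By a theorem of Serre [14, §2], such an ideal in a polynomial ring over $\mathbb Z_2$ on degree one generators is generated by linear forms. Therefore $S/P$ is a polynomial ring on degree one generators. It contains $R$ as a graded subring and has the same dimension, so it equals $R$. Hence $\alpha$ and $\beta$ are linear forms in $R$, and $\varepsilon=\alpha\beta(\alpha+\beta)$. $\square$

Define the *weight* of a polynomial in $K[w,e]$ to be the largest value of $3i+2j$ among the monomials $e^iw^j$ occurring in it. The coefficients do not contribute, so the weight of $\gamma\in\Gamma$ is at most $|\gamma|$.

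**Lemma 5.** *Let $D=15q-5$, and let $\tau$ be an $R$-linear map from the polynomials of weight at most $D$ in $R[w,e]$ to $R$. Suppose that*
$$\tau(e^iw^j\gamma)=0\qquad\text{whenever }\gamma\in\Gamma\text{ and }3i+2j+|\gamma|\le D .$$
*If $q\le N\le2q$, then $\tau(e^N)$ lies in an ideal generated by at most $q$ linear forms.*

*Proof.* Write $\chi=e^r\chi_1$ with $\chi_1(0)\ne0$. We prove by induction on $q-r$, for all $R$ simultaneously, that $q-r$ linear forms suffice. If $r=q$, then $e^N=e^{N-q}\chi$ and $3N\le D$, so $\tau(e^N)=0$. Now let $r<q$.

Suppose first that $\Gamma$ has a common zero with $\varepsilon\neq0$. Then $\chi_1(\varepsilon)=0$. By Lemma 4, $\varepsilon$ lies in $R$ and is divisible by a non-zero linear form $\ell$, so $\ell$ divides $\chi_1(0)$. The quotient map $R\to R/(\ell)$ commutes with the Steenrod squares. The reductions of $\chi$ and $\tau$ therefore satisfy the hypotheses over $R/(\ell)$, with a larger value of $r$. The claim follows by induction.

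Suppose now that there is no such zero. We show that $\tau(e^N)=0$. In $E=K[e]/(\chi_1)$ the element $e$ is invertible, and by the Nullstellensatz $\Gamma$ generates the unit ideal of $E[w]$. The leading coefficient $e^q$ of $\rho$ is a unit in $E$, so we can divide by $\rho$ with remainder. This gives an identity
$$e^{N-r}=\sum_{\gamma\in\Gamma}c_\gamma\gamma+c\rho\quad\text{in }E[w],\qquad\deg_wc_\gamma<q .$$
Comparing degrees in $w$ and using (2), we find $\deg_wc<3q$.

Lift the $c_\gamma$ and $c$ to polynomials of $e$-degree less than $q-r$, and multiply by $e^r$. After renaming the coefficients we have
$$e^N=\sum_{\gamma\in\Gamma}c_\gamma\gamma+c\rho+c'\chi\quad\text{in }K[w,e], \tag{4}$$
where the $c_\gamma$ and $c$ have $e$-degree less than $q$ and satisfy the same bounds in $w$ as before.

Each $c_\gamma$ has weight at most $5q-5$, which is at most $D-|\gamma|$ by (2). The weight of $c$ is at most $9q-5\le D-|\rho|$. It then follows from (4) that $c'\chi$ has weight at most $D$. Since $\chi$ has weight exactly $3q$, the weight of $c'$ is at most $D-|\chi|$. Hence the $K$-linear extension of $\tau$ annihilates every term on the right of (4). $\square$

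*Proof of Theorem 4.* Put $q=k-1$, $D=15q-5$ and $d=D+3=15k-17$. Let $V=(\mathbb Z_2)^{2k}$ and
$$R=H^*(BV,\mathbb Z_2)=\mathbb Z_2[u_1,v_1,\dots,u_k,v_k].$$

We obtain $M$ by the usual thickening construction, cf. [9]. Take the $(d+1)$-skeleton of a triangulation of $(\mathbb RP^{d+1})^{2k}\subset BV$. Since $n\ge2d+2$, it embeds in $\mathbb R^{n+1}$. Let $U$ be a smooth regular neighbourhood and $M=\partial U$. By Lefschetz duality, $H^i(U,M;\mathbb Z_2)=0$ for $i\le d+1$. Thus $M$ is a connected oriented $n$-manifold with a map to $BV$, and
$$R\longrightarrow H^*(M,\mathbb Z_2)\quad\text{is bijective in degrees}\le d. \tag{5}$$

Let $E_i$ be the sum of the three real line bundles on $M$ with first Stiefel–Whitney classes $u_i$, $v_i$ and $u_i+v_i$. It is orientable. Choose an orientation, let $Z_i$ be the zero set of a transverse section, and put
$$x=[Z_1]+\dots+[Z_k].$$
The disjoint union of the $Z_i$ gives an immersion without $(k+1)$-fold points, so $\mu(x)\le k$. The mod $2$ dual of $x$ is
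$$y=\sum_{i=1}^k u_iv_i(u_i+v_i).$$

Suppose that an immersion $f\colon W\to M$ without $k$-fold points satisfies $f_!(1)=y$ mod $2$. Immersions $C^1$-close to $f$ are uniformly locally injective, so by compactness sufficiently close ones have no $k$-fold points either. We may therefore assume that $f$ is self-transverse. Together with its normal bundle $\nu$, the map $f$ defines a ring homomorphism
$$\psi\colon R[w,e]\longrightarrow H^*(W,\mathbb Z_2),\qquad w\mapsto w_2(\nu),\quad e\mapsto w_3(\nu),$$
which commutes with the Steenrod squares.

Let $h_i\in H^{3i}(M,\mathbb Z_2)$ and $m_i\in H^{3i-3}(W,\mathbb Z_2)$ be dual to the $i$-fold point manifolds of $f$ in the target and in the source. Herbert's formula [10], see also [8], states that
$$f^*h_i=m_{i+1}+w_3(\nu)\,m_i .$$
Here $m_1=1$ and $m_{q+1}=0$. By (5) we may regard $h_1,\dots,h_q$ as elements of $R$. Eliminating the $m_i$ then gives $\psi(\chi)=0$ for $\chi=e^q+h_1e^{q-1}+\dots+h_q$. Consequently $\psi$ annihilates $\Gamma$.

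For $3i+2j\le D$, let $\tau(e^iw^j)\in R$ be the element corresponding to $f_!\psi(e^iw^j)$ under (5), and extend $\tau$ linearly over $R$. If $p\in R[w,e]$ is homogeneous of cohomological degree at most $D$, then $\tau(p)$ has degree at most $d$. By the projection formula it corresponds to $f_!\psi(p)$. So $\tau$ satisfies the hypothesis of Lemma 5.

The top degree part of the formula $Sq\,f_!(z)=f_!(w(\nu)\,Sq\,z)$ reads $f_!(z)^2=f_!(w_3(\nu)z^2)$. By induction,
$$f_!\big(w_3(\nu)^{2^j-1}\big)=y^{2^j}.$$
Choose $j$ with $q<2^j\le2q$. Then $\tau(e^{2^j-1})=y^{2^j}$ in $R$, and by Lemma 5 this element lies in an ideal generated by at most $q$ linear forms. Such an ideal is prime, so it contains $y$. Hence $y$ restricts to the zero polynomial on a subspace $V'\subset V$ of dimension at least $2k-q=k+1$.

For $z,z'\in V$ we have the polynomial identity
$$y(sz+tz')=B(z,z')\,(s^2t+st^2),\qquad B(z,z')=\sum_i\big(u_i(z)v_i(z')+u_i(z')v_i(z)\big).$$
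Thus $V'$ is isotropic for the non-degenerate alternating form $B$, which forces $\dim V'\le k$. This contradiction shows that $f$ has a $k$-fold point, and that $\mu(x)=k$.

For $n\ge28$, taking $k=\lfloor(n+32)/30\rfloor$ gives $\mu(n)>n/30$. For $3\le n<28$ this inequality follows from $\mu(n)\ge1$. $\square$

*Remark* 4. For $k\ge14$ we have $30k-32<k(2k+1)$. In dimension $30k-32$, the class in Theorem 4 is then realised by a map of rational multiplicity less than $k$, by Theorem 2, but by no immersion without $k$-fold points.

The examples in Theorem 4 depend on $2$-torsion. For manifolds with torsion-free cohomology, we leave open whether a codimension three class can force points of multiplicity growing faster than $\sqrt n$.
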